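\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathabx,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\tri{\boxslash}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rd}{rd}
\setlist[enumerate]{label=\rm(\roman*)}

\begin{document}
\title{An exponential bound for unavoidable pivot-minors\\ in graphs of large rank-depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Hendrey, Kwon, and Oum showed that sufficiently large rank-depth forces, as a pivot-minor, either a path on $t$ vertices or two cliques of size $t$ joined by a half graph. They gave no bound on the required rank-depth.
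We prove that rank-depth $2^{O(t^4\log^2t)}$ suffices.
The proof uses neither a grid theorem nor the characterization of bounded shrub-depth by forbidden induced subgraphs.
We also give a quadratic lower bound, and show that a polynomial upper bound would imply an open conjecture on vertex-minor Ramsey numbers.
\end{abstract}

\section{Introduction}

Long paths are the only obstruction to small tree-depth, and the relation is linear: a graph of tree-depth at least $t$ has a path on $t$ vertices as a subgraph.
For dense graphs, the role of tree-depth is taken by shrub-depth~\cite{GHNOOR} and by rank-depth.
The latter was defined by DeVos, Kwon, and Oum~\cite{DKO}, who proved that the two parameters are bounded on the same graph classes.
The matching containment relations are vertex-minors and the more restrictive pivot-minors.
All of the notions that we use are defined in Section~\ref{sec:prelim}.

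For vertex-minors, the path $P_t$ is again the only obstruction.

\begin{theorem}[Kwon, McCarty, Oum, and Wollan~\cite{KMOW}]\label{thm:KMOW}
For each $t$, the graphs with no vertex-minor isomorphic to $P_t$ have bounded rank-depth.
\end{theorem}

For pivot-minors, one must also exclude $K_t\tri K_t$, which consists of two cliques of size $t$ with a half graph between them.

\begin{theorem}[Ahn, Hendrey, Kwon, and Oum~\cite{AHKO}]\label{thm:AHKO}
For each $t$, the graphs with no pivot-minor isomorphic to $P_t$ or $K_t\tri K_t$ have bounded rank-depth.
\end{theorem}

Let $f(t)$ be the least integer such that rank-depth at least $f(t)$ forces one of these two pivot-minors.
The proof of Theorem~\ref{thm:AHKO} rests on a qualitative theorem of M\"ahlmann~\cite{Mahlmann} about induced subgraphs, and the proof of Theorem~\ref{thm:KMOW} rests on the grid theorem for vertex-minors~\cite{GKMW}.
To our knowledge, no explicit bound has been stated for either theorem, even for bipartite graphs.
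Our main result bounds $f(t)$ by the exponential of a polynomial.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for every integer $t\ge3$, every graph of rank-depth at least $2^{ct^4\log^2t}$ has a pivot-minor isomorphic to $P_t$ or $K_t\tri K_t$.
\end{theorem}

The graph $K_t\tri K_t$ has $P_t$ as a vertex-minor, and pivot-minors of bipartite graphs are bipartite.
With the passage from bipartite graphs to binary matroids in~\cite[Section~4]{KMOW}, we obtain the following.

\begin{corollary}
There is a function $g(t)=2^{O(t^4\log^2t)}$ with the following properties.
\begin{enumerate}
\item Every graph of rank-depth at least $g(t)$ has a vertex-minor isomorphic to $P_t$.
\item Every bipartite graph of rank-depth at least $g(t)$ has a pivot-minor isomorphic to $P_t$.
\item Every binary matroid of branch-depth at least $g(t)$ has a minor isomorphic to the cycle matroid of the fan on $t+1$ vertices.
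\end{enumerate}
\end{corollary}

We do not determine the order of $f$, and in particular we leave open whether it is polynomial.
This question is tied to a problem of Ascoli, Frederickson, Frederickson, McFarland, and Post~\cite{AFFMP}.
They define $R_{\rm vm}(k)$ as the least $n$ such that every $n$-vertex graph has an edgeless vertex-minor on $k$ vertices.
They prove $R_{\rm vm}(k)\le2^k-1$ and conjecture a polynomial bound; no subexponential bound appears to be known.

\begin{proposition}\label{prop:lower}
We have $f(t)\ge(\frac16-o(1))t^2$, and $R_{\rm vm}(k)\le2k\,f(2k)$ for every $k\ge1$.
\end{proposition}

Thus a bound $f(t)=2^{o(t)}$ would give a subexponential bound on $R_{\rm vm}$, and a polynomial bound would prove their conjecture.

Our proof of Theorem~\ref{thm:main} alternates between the path argument of Gy\'arf\'as~\cite{Gyarfas} and the construction of a half graph.
A combination of this kind was used by Ossona de Mendez, Pilipczuk, and Siebertz~\cite{OPS}.
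We carry it out on $O(t)$ vertex sets at once, and we keep track of matrix ranks rather than numbers of vertices.
As in~\cite{KMOW}, we then bound the rank-width first and the rank-depth afterwards.
The second step is polynomial in the rank-width.

The remaining sections are arranged as follows.
Section~\ref{sec:prelim} collects definitions and known facts.
In Section~\ref{sec:paths}, we find a path pivot-minor in a low-rank perturbation of many disjoint paths.
In Section~\ref{sec:flips}, we attach a flipped graph and a potential to every family of disjoint vertex sets, and in Section~\ref{sec:sep}, we use them to prove two separation results.
In Sections~\ref{sec:width} and~\ref{sec:depth}, we bound the rank-width and the rank-depth, and in Section~\ref{sec:proof}, we deduce Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, all matrices are over the binary field, and logarithms are to base~$2$.
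We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$, and $mP_n$ for the disjoint union of $m$ copies of $P_n$.
Given disjoint graphs $G$ and $H$ with vertices $u_1,\dots,u_n$ and $v_1,\dots,v_n$, the graph $G\tri H$ is their union together with the edges $u_iv_j$ for $i\ge j$.

For a matrix $M$, let $M[X,Y]$ be the submatrix with rows $X$ and columns $Y$, and let $M[X]:=M[X,X]$.
The adjacency matrix of $G$ is $A_G$, and $\rk_G(X,Y):=\rank A_G[X,Y]$.
For the graph named $G$, we abbreviate $V(G)$, $A_G$, and $\rk_G$ to $V$, $A$, and $\rk$.
A vertex $v$ is \emph{pure} to a non-empty set $X\not\ni v$ if $A(v,x)$ has the same value for all $x\in X$; we denote this value by $A(v,X)$.

A graph $H$ is an \emph{$r$-perturbation} of $G$ if $V(H)\subseteq V(G)$ and there is a symmetric matrix $M$ of rank at most $r$ such that $A_H$ and $A_G[V(H)]+M$ agree off the diagonal.
It is a \emph{$q$-flip} of $G$ if $V(H)$ has a partition into at most $q$ \emph{classes} such that $M$ can be chosen constant on $C\times C'$ for all classes $C$ and $C'$.
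Note that both notions allow vertices to be deleted, and that every $q$-flip is a $q$-perturbation.

\subsection{Vertex-minors and pivot-minors}

The \emph{local complementation} at a vertex $v$ complements the subgraph induced on $N_G(v)$, and its result is denoted by $G\ast v$.
\emph{Pivoting} an edge $uv$ replaces $G$ with $G\ast u\ast v\ast u$.
\emph{Vertex-minors} are obtained by local complementations and vertex deletions, and \emph{pivot-minors} by pivots and vertex deletions.
We use the standard matrix description of pivoting; see~\cite{Oum} and~\cite[Section~2]{CO}.

\begin{lemma}\label{lem:pivot}
Let $G$ be a graph.
\begin{enumerate}
\item Let $uv$ be an edge, and let $a_u$ and $a_v$ be the columns of $u$ and $v$ in $A$, restricted to $V\setminus\{u,v\}$. Pivoting $uv$ adds $a_ua_v^T+a_va_u^T$ to $A[V\setminus\{u,v\}]$ and exchanges $a_u$ with $a_v$.
\item The graphs obtained from $G$ by sequences of pivots are exactly those with adjacency matrix
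\[
\begin{pmatrix}A[S]^{-1}&A[S]^{-1}A[S,T]\\ A[T,S]A[S]^{-1}&A[T]+A[T,S]A[S]^{-1}A[S,T]\end{pmatrix},
\]
where $A[S]$ is non-singular and $T=V\setminus S$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{HKOO,KO}, see also {\cite[Section~3]{AHKO}}]\label{lem:half}
Both $K_t\tri\overline{K_t}$ and $\overline{K_t}\tri\overline{K_t}$ have a pivot-minor isomorphic to $P_t$.
\end{lemma}

From now on, we fix an integer $t\ge3$, and we call a graph \emph{$t$-free} if it has no pivot-minor isomorphic to $P_t$ or $K_t\tri K_t$.
We set
\[
p:=4t+2\ge14,\qquad N_q:=p^{408tq^2},\qquad N:=N_{3p}.
\]
Thus $N_2=2^{O(t\log t)}$ and $N=2^{O(t^3\log t)}$.

\subsection{Rank-width and rank-depth}

The \emph{cut-rank} of $X\subseteq V$ is $\rho_G(X):=\rk(X,V\setminus X)$.
A \emph{decomposition} of $G$ is a tree whose leaves are the vertices of $G$.
Deleting a non-leaf node partitions $V$, and the \emph{width} of the node is the largest cut-rank of a union of parts.
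The \emph{rank-depth} $\rd(G)$ is the least $k$ such that $G$ has a decomposition of radius at most $k$ in which every non-leaf node has width at most $k$.
The \emph{rank-width} of $G$ is the least $w$ such that $G$ has a decomposition of maximum degree at most $3$ in which the two sides of each edge have cut-rank at most $w$.
Both parameters are $0$ if $\abs V\le1$.
Neither increases under taking vertex-minors, and the rank-width is at most the rank-depth~\cite{DKO,Oum}.
We write $\rd(X)$ for $\rd(G[X])$, and note that $\rd(X)\le\abs X$.

\begin{theorem}[Oum and Seymour~\cite{OS}]\label{thm:linked}
If $G$ has rank-width greater than $n$, then there is a set $Z$ of $n$ vertices such that $\rho_G(S)\ge\min(\abs{Z\cap S},\abs{Z\setminus S})$ for all $S\subseteq V$.
\end{theorem}

The next lemma is a variant of those in~\cite[Section~2]{KMOW}.

\begin{lemma}\label{lem:merge}
Suppose that $V$ is partitioned into sets of rank-depth at most $d$, and that every union of parts has cut-rank at most $r$. Then $\rd(G)\le d+r+1$.
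\end{lemma}
\begin{proof}
We may assume that there are at least two parts.
For each part $X$ with $\abs X\ge2$, take a decomposition of $G[X]$ of radius and width at most $d$, rooted at a center that is not a leaf.
(For $\abs X=2$, use the path on three nodes.)
Join a new node to these roots and to the singleton parts.
The new node has width at most $r$.
The other nodes have width at most $d+r$, since $\rho_G(S)\le\rho_{G[X]}(S)+\rho_G(X)$ for $S\subseteq X$.
\end{proof}

\section{Path pivot-minors from perturbations of paths}\label{sec:paths}

Let $\nu(H)$ be the largest $m$ such that $H$ has an induced subgraph isomorphic to $mP_p$.
This section proves the following proposition.
A statement of this type for vertex-minors is due to Campbell et al.~\cite{Campbell}, and the case of flips along the columns of $mP_n$ is treated in~\cite{AHKO}.

\begin{proposition}\label{prop:paths}
If $H$ is an $r$-perturbation of a $t$-free graph, then $\nu(H)\le(p+1)r$.
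\end{proposition}

The \emph{$X$-flip} of a path is obtained by complementing the subgraph induced on a set $X$.
The following lemma is proved in~\cite[Section~4]{AHKO} for paths of length quadratic in $t$.
We need a linear length.

\begin{lemma}\label{lem:oneflip}
Every $X$-flip of $P_p$ has a pivot-minor isomorphic to $P_t$.
\end{lemma}
\begin{proof}
We may assume that one of the first $t$ vertices, say $o$, is in $X$.
Keep only $o$ and the subpath $Q$ on the last $3t+1$ vertices, and replace $X$ with $X\cap V(Q)$.
Coloring $Q$ from one end, we reach the following situation.
\begin{quote}
$(\ast)$ The graph consists of the $X$-flip of a path $Q$ and a vertex $o$ with neighborhood $X$. The path $Q$ is properly $3$-colored, and an internal vertex of $Q$ is in $X$ if and only if its two neighbors on $Q$ have different colors.
\end{quote}
Each edge of $Q$ misses exactly one color, so some color $c$ is missed by at least $t$ edges.
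Let $v$ be an internal vertex of color $c$, with neighbors $u$ and $u'$ on $Q$.

If $v\in X$, then we pivot $ov$ and delete $v$.
Let $x$ and $y$ be the indicator vectors of $X\setminus\{v\}$ and $\{u,u'\}$.
By Lemma~\ref{lem:pivot}, the column of $o$ becomes $x+y$, and off the diagonal the rest of the matrix becomes
\[
A_{Q-v}+xx^T+xy^T+yx^T=A_{Q-v}+yy^T+(x+y)(x+y)^T.
\]
So $uvu'$ is replaced with the edge $uu'$ in $Q$, and each of $u$ and $u'$ changes its membership in $X$.

If $v\notin X$, then $v$ has degree $2$, and $u$ and $u'$ have the same color.
We pivot $vu'$ and delete $v$ and $u'$.
This adds the row of $u'$ to that of $u$.
So $uvu'$ is contracted in $Q$ to the vertex $u$, which is now in $X$ if and only if exactly one of $u$ and $u'$ was.

As only two colors are available for the neighbors of a vertex, both operations preserve $(\ast)$.
Neither decreases the number of edges of $Q$ missing $c$.
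We repeat them until no internal vertex has color $c$.
Then the vertices not colored $c$ form a $2$-colored subpath with at least $t+1$ vertices and no internal vertex in $X$.
Its first $t$ vertices induce $P_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
We use induction on $r$; the case $r=0$ is clear.
Let $G$ be the $t$-free graph and let $M$ be the perturbing matrix.
After deleting vertices, we may suppose for a contradiction that $V(H)=V$ and $H=mP_p$ with $m>(p+1)r$.
The matrix $J:=A+M$ agrees with $A_H$ off the diagonal.
Fix a component of $H$ with vertex set $Q$, and let $X:=\{v\in Q:M(v,v)=1\}$.
By the inductive hypothesis, $M[V\setminus Q]$ has rank $r$.
Hence $M\xi=0$ whenever $M\xi$ vanishes on $V\setminus Q$.

Let $S$ consist of one vertex of $Q\setminus X$, or of the vertices of a subpath between two consecutive vertices of $X$, including its ends.
Let $\xi$ be the indicator vector of $S$.
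Then $J[S]\xi=0$.
Moreover, $\xi$ spans the kernel of $J[S]$, because a vector in this kernel is determined by its first entry.

We claim that $M\xi=0$. Suppose not.
If a vector $\eta$ is supported on $S$ and $A\eta$ vanishes on $S\cup(V\setminus Q)$, then $M\eta$ vanishes on $V\setminus Q$.
So $M\eta=0$ and $J[S]\eta=0$, which forces $\eta=0$.
Thus the rows of $A[S,S\cup(V\setminus Q)]$ are independent.
Choose a maximal $S_1\subseteq S$ with $A[S_1]$ non-singular.
In the Schur complement of $A[S_1]$, the block on $S\setminus S_1$ is zero, and the rows of $S\setminus S_1$ are independent on $V\setminus Q$.
Choose $\abs{S\setminus S_1}$ columns in $V\setminus Q$ on which they remain independent, and add them to $S$.
This gives a set $S'$ such that $A[S']$ is non-singular, $J[S']\xi=0$, and $S'$ meets at most $p+1$ components of $H$.

Let $U$ be the union of the other components, and let
\[
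M':=M+M[V,S']A[S']^{-1}M[S',V].
\]
By Lemma~\ref{lem:pivot}, $J[U]+M'[U]$ is the adjacency matrix of a pivot-minor of $G$.
The kernel of $M'$ contains that of $M$.
It also contains $\xi$, as $M[S']\xi=A[S']\xi$.
So $\rank M'<r$, and the inductive hypothesis gives $m-(p+1)\le(p+1)(r-1)$.
This contradiction proves the claim.

By the claim, the columns of $M$ indexed by $Q\setminus X$ are zero, and those indexed by $X$ are equal.
Hence $G[Q]$ is the $X$-flip of $P_p$, contrary to Lemma~\ref{lem:oneflip}.
\end{proof}

\section{Frames and flipped graphs}\label{sec:flips}

Throughout this section, $G$ is $t$-free.
Let $C$ and $C'$ be non-empty vertex sets that are equal or disjoint.
A \emph{ladder of length $\ell\ge0$} for $(C,C')$ is a sequence $a_1,b_1,\dots,a_\ell,b_\ell$ of distinct vertices outside $C\cup C'$ such that for each $i$,
\begin{itemize}
\item both $a_i$ and $b_i$ are pure to $C\cup\{a_j:j>i\}$ and to $C'\cup\{b_j:j>i\}$, and
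\item $A(a_i,C')\equiv i$ or $A(b_i,C)\equiv i\pmod2$.
\end{itemize}
Let $\lambda(C,C')=\lambda(C',C)$ be the largest length of such a ladder.

\begin{lemma}\label{lem:ladder}
We have $\lambda(C,C')\le33t$.
If $D\subseteq C$ and $D'\subseteq C'$ are non-empty and are equal or disjoint, then $\lambda(D,D')\ge\lambda(C,C')$.
This inequality is strict if there are distinct vertices $d\in C$ and $e\in C'$ outside $D\cup D'$, both pure to $D$ and to $D'$, with $A(d,D')\not\equiv\lambda(C,C')\pmod2$.
\end{lemma}
\begin{proof}
A longest ladder for $(C,C')$ is a ladder for $(D,D')$, and under the last hypothesis we can append $d,e$ to it.
It remains to prove the upper bound.

Suppose that a ladder has length at least $32t+2$, and let $1\le h\le16t+1$.
The four values $A(a_i,C')$ and $A(b_i,C)$ with $i\in\{2h-1,2h\}$ are not all equal.
So there are $x_h\in\{a_{2h-1},a_{2h}\}$ and $y_h\in\{b_{2h-1},b_{2h}\}$ with $A(x_h,C')\ne A(y_h,C)$.
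Keep $t+1$ indices $h$ that agree on each of $A(x_h,C')$, $A(x_h,C)$, $A(y_h,C')$, and $A(x_h,y_h)$.
The kept vertices $x_h$ form a clique or an independent set, and so do the $y_h$.
The adjacency between $x_h$ and $y_{h'}$ is given by one of the relations $h<h'$, $h\le h'$, $h>h'$, and $h\ge h'$.
So $G$ has an induced $K_t\tri K_t$, $K_t\tri\overline{K_t}$, or $\overline{K_t}\tri\overline{K_t}$.
By Lemma~\ref{lem:half}, $G$ is not $t$-free.
\end{proof}

A \emph{frame} is a family $\cC$ of disjoint non-empty vertex sets, called its \emph{classes}.
Let $G_\cC$ be the graph on $\bigcup\cC$ in which distinct vertices $u\in C\in\cC$ and $v\in C'\in\cC$ are adjacent if and only if $A(u,v)\not\equiv\lambda(C,C')\pmod2$.
It is a $\abs\cC$-flip of $G$.
The \emph{potential} of $\cC$ is
\[
\Phi(\cC):=\sum_{(C,C')\in\cC^2}\lambda(C,C')\le33t\abs\cC^2.
\]
A frame $\cD$ \emph{refines} $\cC$ if every class of $\cD$ lies in a class of $\cC$ and every class of $\cC$ contains a class of $\cD$.

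\begin{lemma}\label{lem:progress}
Let $\cD$ refine $\cC$, let $C,C'\in\cC$, and let $d\in C$ and $e\in C'$ be distinct vertices outside $\bigcup\cD$.
Suppose that $d$ and $e$ are pure to every class of $\cD$ inside $C\cup C'$, and that $d$ is adjacent in $G_\cC$ to a vertex of $C'\cap\bigcup\cD$.
Then $\Phi(\cD)>\Phi(\cC)$.
\end{lemma}
\begin{proof}
Choose one class of $\cD$ inside each class of $\cC$, so that the one inside $C'$ contains a neighbor of $d$ in $G_\cC$.
Apply Lemma~\ref{lem:ladder} to each pair of chosen classes.
\end{proof}

We record two consequences.
A \emph{constant rectangle} is a set $X\times Y$ of entries on which $A$ is constant.
The first lemma adapts the argument of Aho, Ullman, and Yannakakis~\cite{AUY}.

\begin{lemma}\label{lem:cover}
If $C$ and $C'$ are disjoint and $C\times C'$ is covered by at most $m$ constant rectangles, where $m\ge1$, then $\rk(C,C')\le(11m)^{34t}$.
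\end{lemma}
\begin{proof}
We may assume that $C$ and $C'$ are non-empty, and that the rectangles are non-empty subsets of $C\times C'$.
We prove by induction on $j$ that $\lambda(C,C')>33t-j$ implies $\rk(C,C')\le(11m)^j$.
This is vacuous for $j=0$.

Consider a rectangle $X\times Y$ whose value differs from $\lambda(C,C')$ modulo $2$, and pick $(d,e)\in X\times Y$.
Partition $C\setminus\{d\}$ and $Y\setminus\{e\}$ by adjacency to $d$ and $e$.
As $d$ is pure to $Y$, this gives at most $8$ blocks, and each has a larger value of $\lambda$ by Lemma~\ref{lem:ladder}.
So $\rk(C,Y)\le2+8(11m)^{j-1}$.
The columns of $A[C,C']$ that lie in no such set $Y$ are all equal.
Hence $\rk(C,C')\le1+m(2+8(11m)^{j-1})\le(11m)^j$.
\end{proof}

The second is a form of the polynomial Ramsey theorem for stable graphs of Malliaris and Shelah~\cite{MS}.

\begin{lemma}\label{lem:ramsey}
Let $k,q\ge1$. Among any $(64kq^2)^{34tq^2}$ pairwise disjoint ordered $q$-subsets of $V$, there are $k$ sets $B_1,\dots,B_k$ and a symmetric $q\times q$ matrix $\Lambda$ such that $A[B_i,B_j]=\Lambda$ for all $i\ne j$.
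\end{lemma}
\begin{proof}
Let $\zeta:=64kq^2$.
For a non-empty subfamily $I$, let $\cC_I$ be the frame whose $i$-th class consists of the $i$-th elements of the members of $I$.
Choose $I$ maximizing $\Phi(\cC_I)$ subject to $\abs I\,\zeta^{\Phi(\cC_I)}\ge\zeta^{34tq^2}$.
Then $\abs I\ge\zeta$.

Suppose that some vertex $d$, in a class $C$, has neighbors in $G_{\cC_I}$ in at least $\abs I/(2kq)$ members other than its own.
At least $\abs I/(2kq^2)$ of these members have such a neighbor in a common class $C'$.
Let $e$ be one of these neighbors, and discard its member.
Classify the rest by the adjacency in $G$ of their elements in $C$ and $C'$ to $d$ and $e$.
Some type forms a family $I'$ with $\abs{I'}\ge(\abs I/(2kq^2)-1)/16\ge\abs I/\zeta$.
By Lemma~\ref{lem:progress}, $I'$ contradicts the choice of $I$.

Thus each member of $I$ is joined in $G_{\cC_I}$ to fewer than $\abs I/(2k)$ other members.
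As $\abs I\ge2k$, we can greedily choose $k$ members with no edges of $G_{\cC_I}$ between them.
We take $\Lambda$ to be the matrix of the values of $\lambda$ modulo $2$.
\end{proof}

\section{Separating families and cuts}\label{sec:sep}

This section proves two propositions by the same induction.
A graph $F$ \emph{separates} a set $T$ if $T\subseteq V(F)$ and $T$ meets at least two components of $F$.
The family in the first proposition will play the role that weakly reachable sets play in sparse graphs.

\begin{proposition}\label{prop:family}
Every $t$-free graph $G$ has a family $\cS$ of $3p$-flips such that each vertex belongs to at most $N$ members of $\cS$, and each set $T\subseteq V$ with $2\le\abs T\le3p$ is separated by a member of $\cS$.
\end{proposition}

Let $\cC=(C_1,\dots,C_q)$ be a sequence of disjoint, possibly empty, vertex sets of a graph $H$, where $q\ge2$.
A \emph{$\cC$-path} is a path $v_1\cdots v_q$ with $v_i\in C_i$ for all $i$.
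A \emph{cut} of $\cC$ is a sequence of sets $Q_i\subseteq C_i$ with $Q_1=C_1$ and $Q_q=\emptyset$.
Its \emph{cost} in $H$ is $\sum_{i<q}\rk_H(Q_i,C_{i+1}\setminus Q_{i+1})$, and $\alpha_H(\cC)$ denotes the least cost of a cut.

\begin{proposition}\label{prop:cut}
Let $G$ be $t$-free and let $\cC_0$ be a sequence of $q$ disjoint subsets of $V$, where $2\le q\le3p$.
Let $\beta$ assign a non-negative integer to every graph whose vertex set is contained in $V$, such that
\begin{enumerate}[label=\rm(\alph*)]
\item $\beta(H')\le\beta(H)+pr$ whenever $H'$ is an $r$-perturbation of $H$,
\item $\beta(H)$ is the sum of the values of $\beta$ on the components of $H$, and
\item $\beta(H)+\nu(H)\ge1$ whenever $H$ has a $\cC_0$-path.
\end{enumerate}
Then $\alpha_G(\cC_0)\le N_q(\beta(G)+1)$.
\end{proposition}

We need two lemmas.
For a graph $H$ and $U\subseteq V(H)$, define $\psi(U)$ recursively as follows.
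\begin{itemize}
\item We set $\psi(\emptyset):=0$.
\item If $H[U]$ is disconnected, then $\psi(U)$ is one plus the maximum of $\psi$ over its components.
\item If $H[U]$ is connected, then $\psi(U)$ is one plus the minimum of $\psi(U\setminus N_H[d])$ over all $d\in V(H)$ with $N_H[d]\cap U\ne\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:gyarfas}
We have $\psi(U)\le2p(\nu(H[U])+1)$.
In particular, if $H$ is a $3p$-flip of a $t$-free graph, then $\psi(V(H))\le p^4$.
\end{lemma}
\begin{proof}
This is the argument of Gy\'arf\'as~\cite{Gyarfas}, with induction on $\nu(H[U])$.
Given any component $U_0$ of $H[U]$, choose $d_1\in U_0$.
Given any component $U_i$ of $H[U_{i-1}\setminus N_H[d_i]]$, choose $d_{i+1}\in U_{i-1}\cap N_H(d_i)$ with a neighbor in $U_i$.
Such a vertex exists because $H[U_{i-1}]$ is connected.
The vertices $d_1,d_2,\dots$ form an induced path in $H[U]$.
After at most $2p$ steps of the recursion, the current set is empty, or it avoids the closed neighborhood of an induced $P_p$ in $H[U]$.
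In the latter case it has a smaller value of $\nu$.
This proves the first statement, and the second follows from Proposition~\ref{prop:paths}.
\end{proof}

\begin{lemma}\label{lem:alpha}
The following hold for $\cC=(C_1,\dots,C_q)$.
\begin{enumerate}
\item The value $\alpha_H(\cC)$ does not increase when the sets shrink, it is at most $\min_j\abs{C_j}$, and it is $0$ if $H$ has no $\cC$-path.
\item If $\cC'$ and $\cC''$ are obtained by replacing $C_j$ with the two parts of a partition of $C_j$, then $\alpha_H(\cC)\le\alpha_H(\cC')+\alpha_H(\cC'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), cuts restrict to subsets, and the cut $(C_1,\dots,C_i,\emptyset,\dots,\emptyset)$ has cost $\rk_H(C_i,C_{i+1})$.
If there is no $\cC$-path, then let $Q_i$ be the set of last vertices of the $(C_1,\dots,C_i)$-paths.

For (ii), take optimal cuts $(Q_i')$ and $(Q_i'')$.
Set $Q_i:=Q_i'\cap Q_i''$ for $i<j$, and $Q_i:=Q_i'\cup Q_i''$ for $i\ge j$.
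Split the matrix $A_H[Q_i,C_{i+1}\setminus Q_{i+1}]$ by columns if $i<j$ and by rows if $i\ge j$.
It then consists of submatrices of the two corresponding matrices of the given cuts.
\end{proof}

We now prove the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Let $q:=3p$.
A set $T$ \emph{fits} a frame $\cC$ if $2\le\abs T\le q$, $T\subseteq\bigcup\cC$, and $T$ meets every class.
We prove the following by induction on $j$.
\begin{quote}
If $\abs\cC\le q$ and $\Phi(\cC)>33tq^2-j$, then the sets fitting $\cC$ are separated by a family of $q$-flips with vertices in $\bigcup\cC$, in which each vertex occurs at most $p^{12j}$ times.
\end{quote}
The case $j=0$ is vacuous, and the case $\cC=\{V\}$ and $j=34tq^2$ is the proposition.

Let $\gamma:=p^{12(j-1)}$ and $H:=G_\cC$.
For each $U\subseteq V(H)$, we construct a family with vertices in $U$ that separates all fitting subsets of $U$ and uses each vertex at most $\psi(U)p^4\gamma$ times.
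By Lemma~\ref{lem:gyarfas}, this suffices.
We use induction on $\psi(U)$, the case $U=\emptyset$ being trivial.
If $H[U]$ is disconnected, then we take $H[U]$ itself and the families of its components.

Otherwise, choose $d\in C\in\cC$ with $\psi(U\setminus N_H[d])<\psi(U)$, and start with the family of $U\setminus N_H[d]$.
For each class $C'$ meeting $U\cap N_H(d)$, choose a vertex $e_{C'}\in C'\cap U\cap N_H(d)$.
For each $v\in U$ that equals $d$ or some $e_{C'}$, add the graph obtained from $G[U]$ by deleting all edges at $v$.
This is a $3$-flip, and it separates every fitting subset of $U$ containing $v$.

Every remaining fitting set $T\subseteq U$ meets $C'\cap N_H(d)$ for some class $C'$, and avoids $d$ and $e_{C'}$.
Restrict $\cC$ to $U\setminus\{d,e_{C'}\}$, partition $C$ and $C'$ by adjacency in $G$ to $d$ and $e_{C'}$, and keep the sets that meet $T$.
We obtain a frame $\cD$ that $T$ fits, so $\abs\cD\le q$, and $\Phi(\cD)>\Phi(\cC)$ by Lemma~\ref{lem:progress}.
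At most $2^8$ frames arise for each $C'$, and we add their families from the induction on $j$.
Altogether, we have added each vertex at most $1+q+256q\gamma\le p^4\gamma$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
By Lemma~\ref{lem:alpha}, we may assume that the sets of $\cC_0$ are non-empty.
We consider sequences $\cC=(C_1,\dots,C_q)$ of non-empty subsets of the respective sets of $\cC_0$, and regard them as frames.
It suffices to prove by induction on $j$ that
\[
\alpha_G(\cC)\le p^{12j}\Bigl(\beta\bigl(G[\textstyle\bigcup\cC]\bigr)+1\Bigr)\qquad\text{if }\Phi(\cC)>33tq^2-j.
\]
Again the case $j=0$ is vacuous.
Let $\gamma:=p^{12(j-1)}$ and $H:=G_\cC$.
Since $A$ and $A_H$ differ by a constant on each $C_i\times C_{i+1}$, the functions $\alpha_G$ and $\alpha_H$ differ by less than $q$ on every sequence of subsets of $C_1,\dots,C_q$.

For $U\subseteq V(H)$, let $\cC|U:=(C_1\cap U,\dots,C_q\cap U)$ and $b(U):=\beta(H[U])+\nu(H[U])$.
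The function $b$ is monotone, and it is additive over the components of $H[U]$.
We claim that
\begin{equation}\label{eq:cut}
\alpha_H(\cC|U)\le\psi(U)\,p^5\gamma\,b(U).
\end{equation}
We use induction on $\psi(U)$.
If $b(U)=0$, then the left side is $0$ by (c) and Lemma~\ref{lem:alpha}.
If $H[U]$ is disconnected, then we take the union of optimal cuts for its components; its cost is the sum of their costs.

So assume that $b(U)\ge1$ and $H[U]$ is connected.
Choose $d\in C_h$ with $\psi(U\setminus N_H[d])<\psi(U)$.
Let $\cD_i$ be obtained from $\cC|U$ by intersecting its $i$-th set with $N_H[d]$.
By Lemma~\ref{lem:alpha},
\[
\alpha_H(\cC|U)\le\alpha_H\bigl(\cC|(U\setminus N_H[d])\bigr)+\sum_{i=1}^q\alpha_H(\cD_i).
\]
If the $i$-th set of $\cD_i$ is contained in $\{d\}$, then $\alpha_H(\cD_i)\le1$.
Otherwise, choose $e\ne d$ in this set.
Removing $d$ and $e$ from $\cD_i$ lowers $\alpha_H$ by at most $2$.
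Next, partition the $h$-th and $i$-th sets by adjacency in $G$ to $d$ and $e$.
This gives at most $16$ sequences, each of which has an empty set or, by Lemma~\ref{lem:progress}, has a larger potential than $\cC$.
The induction on $j$ and (a) yield
\[
\sum_{i=1}^q\alpha_H(\cD_i)\le q\Bigl(2+16\bigl(q+\gamma(b(U)+pq+1)\bigr)\Bigr)\le160p^3\gamma\,b(U)\le p^5\gamma\,b(U).
\]
This proves~\eqref{eq:cut}.

Finally, let $\beta_0:=\beta(G[\bigcup\cC])$.
By (a) and Proposition~\ref{prop:paths}, $b(V(H))\le\beta_0+(2p+1)q\le\beta_0+7p^2$.
Hence $\alpha_G(\cC)\le q+p^9\gamma(\beta_0+7p^2)\le p^{12}\gamma(\beta_0+1)$.
\end{proof}

\section{Bounding the rank-width}\label{sec:width}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:width}
Every $t$-free graph has rank-width at most $2^{O(t^4\log^2t)}$.
\end{proposition}

A \emph{layering} of \emph{length} $\ell$ is a chain $U_0\subseteq U_1\subseteq\dots\subseteq U_\ell$ of subsets of $V$.
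Its \emph{order} is the maximum of $\rk(U_i,V\setminus U_{i+1})$ over $0\le i<\ell$.
It is an \emph{$(X,Y)$-layering} if $X\subseteq U_0$ and $Y\cap U_\ell=\emptyset$.
We will find a layering of small order between two large parts of any large set, and then double its length repeatedly.
On the other hand, we will show that no layering of small order between highly connected sets is long.

The first step follows the passage from flip-separability~\cite{Bonnet} to flip-breakability~\cite{DMT}.

\begin{lemma}\label{lem:start}
Let $G$ be $t$-free and let $Z$ be a set of $4k^2$ vertices, where $k\ge1$.
Then there are sets $X,Y\subseteq Z$ of size $k$ and an $(X,Y)$-layering of length $p$ and order at most $N^{204t}$.
\end{lemma}
\begin{proof}
Take $\cS$ from Proposition~\ref{prop:family}.
Call a set \emph{light} if it has at most $\abs Z/(2N)$ vertices of $Z$, and call $F\in\cS$ \emph{heavy} if $V(F)$ is not light.
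There are at most $2N^2$ heavy members.
For each of them, group its components into as few \emph{bags} as possible so that each bag is light or is a single component.
At most one bag has at most $\abs Z/(4N)$ vertices of $Z$, so there are at most $4N$ bags.

Let $\Gamma$ be the graph on $V$ in which two vertices are adjacent unless they lie in different bags of some heavy member.
Two different bags of $F$, each intersected with a class of $F$, form a constant rectangle.
So the non-edges of $\Gamma$ are covered by at most $2N^2(4N\cdot3p)^2\le N^5$ constant rectangles.

Let $z\in Z$, and let $z'\in Z\setminus\{z\}$ be joined to $z$ by a path $T$ of length at most $2p$ in $\Gamma$.
Some $F\in\cS$ separates $V(T)$.
If $F$ is heavy, then $T$ lies in one bag, which is not a single component and hence is light.
So $z'$ lies in a light set determined by $z$ and $F$, namely $V(F)$ or the bag of $z$.
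As $z$ belongs to at most $N$ members of $\cS$, there are at most $\abs Z/2$ such vertices $z'$.

If some $z\in Z$ has $k$ vertices of $Z$ within distance $p$ in $\Gamma$, then let $X$ consist of these, and choose $Y\subseteq Z$ at distance more than $2p$ from $z$.
Otherwise, choose $X\subseteq Z$ arbitrarily, and choose $Y\subseteq Z$ avoiding the fewer than $k^2$ vertices of $Z$ within distance $p$ of $X$.
In both cases, $X$ and $Y$ are at distance more than $p$.
Let $U_i$ be the set of vertices within distance $i$ of $X$ in $\Gamma$.
By Lemma~\ref{lem:cover}, the layering $U_0,\dots,U_p$ has order at most $(11N^5)^{34t}\le N^{204t}$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $G$ be $t$-free and let $W_0,\dots,W_p$ be a layering of order at most $r$, where $r\ge1$.
Then there is a layering of length $2p$ and order at most $N^2r$ that starts with $W_0$ and ends with $W_p$.
\end{lemma}
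\begin{proof}
For a graph $H$ with $V(H)\subseteq V$, let
\[
\beta(H):=\sum_{i=0}^{p-1}\rk_H\bigl(V(H)\cap W_i,\,V(H)\setminus W_{i+1}\bigr).
\]
This function satisfies (a) and (b) of Proposition~\ref{prop:cut}, and $\beta(G)\le pr$.
If $\beta(H)=0$ and $H$ has a path from $W_0$ to $V\setminus W_p$, then a shortest such path has more than $p$ vertices, so $\nu(H)\ge1$.

Suppose that $U_0,\dots,U_\ell$ is a layering of order at most $s$ with $U_0=W_0$, $U_\ell=W_p$, and $\ell<2p$.
Set $U_{-1}:=\emptyset$, $U_{\ell+1}:=V$, and $L_i:=U_i\setminus U_{i-1}$.
By the previous paragraph, Proposition~\ref{prop:cut} applies to $(L_0,\dots,L_{\ell+1})$.
It gives a cut $(Q_0,\dots,Q_{\ell+1})$ of cost at most $c:=N(pr+1)$.
Note that $c$ does not depend on $s$.

Let $U_i':=U_{i-1}\cup Q_i$ for $0\le i\le\ell+1$.
This layering has length $\ell+1$ and has the same first and last sets.
For $0\le i\le\ell$,
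\[
\rk(U_i',V\setminus U_{i+1}')\le\rk(U_{i-1},V\setminus U_i)+\rk(Q_i,V\setminus U_{i+1})+\rk(Q_i,L_{i+1}\setminus Q_{i+1})\le2s+c.
\]
Applying this step $p$ times to the given layering yields length $2p$ and order at most $2^p(r+c)\le N^2r$.
\end{proof}

To limit the length of a layering, we apply Proposition~\ref{prop:cut} with $q=2$.

\begin{lemma}\label{lem:triangular}
Let $G$ be a $t$-free graph with a linearly ordered vertex set and non-singular adjacency matrix.
Suppose that a matrix $M$ of rank at most $s$ agrees with $A$ on and above the diagonal.
Then $\abs V\le7N_2(s+1)+2s$.
\end{lemma}
\begin{proof}
For a graph $H$ with $V(H)\subseteq V$, let $\beta(H)$ be the least rank of a matrix agreeing with $A_H$ strictly above the diagonal.
Then $\beta$ satisfies (a) of Proposition~\ref{prop:cut}, and it is positive whenever $H$ has an edge.

For (b), we use the standard formula for triangular completions; see~\cite{Woerdeman}.
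Call $v\in V(H)$ \emph{new} if, on the columns after $v$, the row of $v$ in $A_H$ is not a combination of earlier rows.
The rows of the new vertices are independent in every completion.
Conversely, we can complete the rows in order, using the appropriate combination of earlier completed rows for every vertex that is not new.
So $\beta(H)$ is the number of new vertices.
Whether a vertex is new depends only on its component, which proves (b).

Choose disjoint sets $C$ and $C'$ of the largest common size $n$ such that $A[C,C']$ is non-singular.
Since $\alpha_G((C,C'))=n$, Proposition~\ref{prop:cut} gives $n\le N_2(s+1)$.
Let $W:=V\setminus(C\cup C')$ and
\[
M':=A[W,C']A[C,C']^{-1}A[C,W].
\]
By the maximality of $n$, the matrix $M'$ agrees with $A[W]$ off the diagonal.
Let $W_1:=\{v\in W:M'(v,v)=1\}$.
Then $M[W_1]+M'[W_1]$ is triangular with unit diagonal, so $\abs{W_1}\le s+n$.
Also $A[W\setminus W_1]=M'[W\setminus W_1]$ has rank at most $n$.
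Therefore $\abs V=\rank A\le n+2(2n+\abs{W_1})\le7n+2s$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $G$ be $t$-free, and let $X$ and $Y$ be disjoint sets of $k\ge1$ vertices such that $\rho_G(S)\ge k$ whenever $X\subseteq S\subseteq V\setminus Y$.
Then every $(X,Y)$-layering of order at most $k/2$ has length at most $52N_2$.
\end{lemma}
\begin{proof}
We begin with a matrix form of Tutte's linking theorem; compare~\cite{Oum}.
\begin{quote}
Let $X',Y',W\subseteq V$, where $W$ is disjoint from $X'\cup Y'$.
If $\rk(X'\cup S,Y'\cup(W\setminus S))\ge k'$ for all $S\subseteq W$, then $\rk(X'\cup F,Y'\cup F)\ge k'+\abs F$ for some $F\subseteq W$.
\end{quote}
This is trivial for $W=\emptyset$, so let $v\in W$.
We are done by induction if the hypothesis holds for $W\setminus\{v\}$ with either $(X',Y',k')$ or $(X'\cup\{v\},Y'\cup\{v\},k'+1)$.
Otherwise, it fails at sets $S_1$ and $S_2$, respectively, and the two ranks sum to at most $2k'-1$.
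By the submodular inequality
\[
\rk(R_1,T_1)+\rk(R_2,T_2)\ge\rk(R_1\cup R_2,T_1\cap T_2)+\rk(R_1\cap R_2,T_1\cup T_2),
\]
one of $S_1\cup S_2\cup\{v\}$ and $S_1\cap S_2$ violates the original hypothesis.

Thus there is a set $F\subseteq V\setminus(X\cup Y)$ such that $B:=A[X\cup F,Y\cup F]$ is non-singular.
We take $F$ minimal, and we claim that $\abs F\le26N_2k$.
By minimality and Jacobi's identity for complementary minors, every non-empty principal submatrix of $B^{-1}[F]$ is singular.
Hence the directed graph with adjacency matrix $B^{-1}[F]$ has no loop or directed cycle, as a shortest one would give a permutation submatrix.
So we can order $F$ such that $B^{-1}[F]$ is zero on and above the diagonal.

Since $A[F]$ is symmetric of rank at least $\abs F-k$, there is a set $F_0\subseteq F$ with $\abs{F_0}\ge\abs F-k$ and $A[F_0]$ non-singular.
The matrix $B$ extends $A[F_0]$ by at most $2k$ rows and as many columns.
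By the block inversion formula, $M:=A[F_0]^{-1}+B^{-1}[F_0]$ has rank at most $2k$.
Moreover, $M$ agrees with $A[F_0]^{-1}$ on and above the diagonal.
By Lemma~\ref{lem:pivot}, $A[F_0]^{-1}$ is the adjacency matrix of a pivot-minor of $G$.
Lemma~\ref{lem:triangular} now gives $\abs F\le k+7N_2(2k+1)+4k\le26N_2k$, as claimed.

Let $U_0,\dots,U_\ell$ be an $(X,Y)$-layering of order at most $k/2$, and let $i<\ell$.
Deleting from $B$ the rows in $F\setminus U_i$ and the columns in $F\cap U_{i+1}$ leaves a submatrix of $A[U_i,V\setminus U_{i+1}]$.
Hence
\[
\abs F+k\le\abs{F\setminus U_i}+\abs{F\cap U_{i+1}}+k/2.
\]
So $U_{i+1}\setminus U_i$ contains at least $k/2$ vertices of $F$, and therefore $\ell\le52N_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Let $j:=\lceil\log(52N_2)\rceil=O(t\log t)$ and $k:=2N^{204t+2j}=2^{O(t^4\log^2t)}$.
Suppose that a $t$-free graph has rank-width greater than $4k^2$.
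Take a set $Z$ of size $4k^2$ from Theorem~\ref{thm:linked}, and take $X$, $Y$, and a layering from Lemma~\ref{lem:start}.
Divide the layering into consecutive segments of length $p$, apply Lemma~\ref{lem:double} to each segment, and concatenate the results.
After $j$ such rounds, we have an $(X,Y)$-layering of length $2^jp>52N_2$ and order at most $k/2$.
By the choice of $Z$, this contradicts Lemma~\ref{lem:short}.
\end{proof}

\section{From rank-width to rank-depth}\label{sec:depth}

In this section, we prove the following proposition.

\begin{proposition}\label{prop:depth}
For $w\ge1$, every $t$-free graph of rank-width at most $w$ has rank-depth $O(N^4w^4)$.
\end{proposition}

We will use two lemmas.

\begin{lemma}\label{lem:pieces}
Let $d,h,w\ge1$. If $G$ has rank-width at most $w$ and $\rd(G)\ge d+(w+1)h$, then there are $2^{h-1}$ disjoint sets $Y\subseteq V$, each with $\rho_G(Y)\le2w$ and $\rd(Y)\ge d$.
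\end{lemma}
\begin{proof}
Fix a decomposition witnessing the rank-width.
For a subtree $S$, let $Y_S$ be the set of vertices of $G$ in $S$.
We claim that if $\rd(Y_S)\ge d'+w+1$ with $d'\ge1$, then some edge divides $S$ into subtrees $S_1$ and $S_2$ with $\rd(Y_{S_1}),\rd(Y_{S_2})\ge d'$.
If not, then orient each edge of $S$ away from a side of rank-depth less than $d'$.
A node with no outgoing edge partitions $Y_S$ into at most three sets of rank-depth less than $d'$, each of cut-rank at most $w$ in $G[Y_S]$.
(If the node is a vertex of $G$, then it forms one of the sets.)
This contradicts Lemma~\ref{lem:merge}.

Applying the claim for $h$ rounds divides the tree into $2^h$ subtrees $S$ with $\rd(Y_S)\ge d$.
Contracting them gives a tree, in which at least half of the nodes have degree at most $2$.
The corresponding sets $Y_S$ have cut-rank at most $2w$.
\end{proof}

\begin{lemma}\label{lem:round}
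For $m,w\ge1$, there is an integer $\Delta=O\bigl(tw^3(w+\log(mt))\bigr)$ with the following property.
Let $G$ be a $t$-free graph of rank-width at most $w$ whose vertices are colored with $m$ colors, and let $\rd(G)\ge d+\Delta$, where $d\ge1$.
Then there are a set $Y\subseteq V$ with $\rd(Y)\ge d$ and a connected graph $J$ on $Y$ such that
\begin{enumerate}
\item $J$ has no induced $P_p$, and
\item for every edge $uv$ of $J$, there are distinct $u',v'\in V\setminus Y$ with the colors of $u$ and $v$, respectively, such that $A(u,v')=A(u',v')=A(u',v)\ne A(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let
\[
q:=2w,\qquad k:=(p+1)q+2^{q+1}m+1,\qquad h:=1+\lceil34tq^2\log(64kq^2)\rceil,
\]
and let $\Delta:=(w+1)h+q+1$.
By Lemma~\ref{lem:pieces}, there are $2^{h-1}$ disjoint sets $Y_i$ with $\rho_G(Y_i)\le q$ and $\rd(Y_i)\ge d+q+1$.
In each of them, choose an ordered $q$-subset $B_i$ whose rows span the row space of $A[Y_i,V\setminus Y_i]$.
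For $v\in Y_i$, let $c(v)$ be a vector of coefficients expressing the row of $v$ in terms of these rows.

By Lemma~\ref{lem:ramsey}, we may assume that $A[B_i,B_j]=\Lambda$ for all distinct $i,j\le k$, where $\Lambda$ is symmetric.
On $Y_1\cup\dots\cup Y_k$, define $M(u,v):=c(u)^T\Lambda c(v)$.
Then $A(u,v)=M(u,v)$ whenever $u$ and $v$ lie in different sets $Y_i$.
So the $q$-perturbation $H$ of $G$ given by $M$ has no edges between different sets $Y_i$.

By Proposition~\ref{prop:paths}, at most $(p+1)q$ of the graphs $H[Y_i]$ have an induced $P_p$.
The \emph{label} of a vertex $v$ consists of $c(v)$ and the color of $v$.
A label is \emph{rare} if it occurs in at most two of $Y_1,\dots,Y_k$.
At most $2^{q+1}m$ of these sets contain a rare label.
By the choice of $k$, some $H[Y_i]$ has neither an induced $P_p$ nor a rare label.

Every union of components of $H[Y_i]$ has cut-rank at most $q$ in $G[Y_i]$.
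By Lemma~\ref{lem:merge}, some component $J$ of $H[Y_i]$ has a vertex set $Y$ with $\rd(Y)\ge d$.
For an edge $uv$ of $J$, choose $u'$ and $v'$ with the labels of $u$ and $v$ in two further, distinct sets $Y_j$.
The first three entries in (ii) all equal $M(u,v)$, and $A(u,v)=M(u,v)+1$.
\end{proof}

The remaining argument is modeled on strategies for the splitter game on sparse graphs~\cite{GKS}.

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
Take $\cS$ from Proposition~\ref{prop:family}, and take $\Delta$ from Lemma~\ref{lem:round} for $m:=(3p+1)^{N^2}$.
Then $(N+1)\Delta=O(N^4w^4)$.
Suppose that $\rd(G)>(N+1)\Delta$.
Starting from $Y_0:=V$ and $\cS_0:=\emptyset$, we perform the following for $i=1,\dots,N+1$.

Color each vertex by recording, for every $F\in\cS_{i-1}$, which class of $F$ contains it, if any.
Apply Lemma~\ref{lem:round} to $G[Y_{i-1}]$ to obtain a graph $J_i$ on a set $Y_i\subseteq Y_{i-1}$ with $\rd(Y_i)\ge\rd(Y_{i-1})-\Delta\ge1$.
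Choose $v_i\in Y_i$, and let $\cS_i$ consist of $\cS_{i-1}$ and all members of $\cS$ containing $v_i$.
As $\abs{\cS_{i-1}}\le N^2$, we use at most $m$ colors in each round.

No $F\in\cS_{i-1}$ separates the ends of an edge $uv$ of $J_i$.
Indeed, suppose that $u$ and $v$ are non-adjacent vertices of $F$, and take $u'$ and $v'$ from Lemma~\ref{lem:round}(ii).
They lie in the same classes of $F$ as $u$ and $v$, respectively.
Hence $uv'u'v$ is a path in $F$.

Fix $s\in Y_{N+1}$.
Each $J_i$ is connected, has at least two vertices, and has no induced $P_p$.
So it has a path $T_i$ containing $s$ and $v_i$ with $2\le\abs{V(T_i)}\le p$.
Some $F_i\in\cS$ separates $V(T_i)$, and hence separates the ends of an edge of $T_i$.
Thus $F_i\in\cS_i\setminus\cS_{i-1}$.
Now $F_1,\dots,F_{N+1}$ are distinct members of $\cS$ containing $s$, a contradiction.
\end{proof}

\section{Completing the proofs}\label{sec:proof}

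\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $t$-free.
By Proposition~\ref{prop:width}, its rank-width is at most $w=2^{O(t^4\log^2t)}$.
By Proposition~\ref{prop:depth}, its rank-depth is $O(N^4w^4)=2^{O(t^4\log^2t)}$.
\end{proof}

Finally, we prove the two lower bounds.
The first is a counting argument like those in~\cite{AFFMP}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $t$ be large and let $n:=\lfloor\binom t2-3t\log t\rfloor$.
Among the graphs on $n$ labeled vertices, the proportion with an induced $P_t$ or $K_t$ is at most $2n^t2^{-\binom t2}$.
By Lemma~\ref{lem:pivot}, each graph can be turned into at most $2^n$ graphs by pivots, and pivots are reversible.
So the proportion of graphs that are not $t$-free is at most $2^{n+1}n^t2^{-\binom t2}=o(1)$.
Lee, Lee, and Oum~\cite{LLO} showed that almost all $n$-vertex graphs have rank-width $n/3-O(1)$.
Hence $f(t)\ge(\frac16-o(1))t^2$.

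For the second statement, let $w:=f(2k)$ and let $G$ have $2wk$ vertices.
If $\rd(G)\ge w$, then $G$ has $P_{2k}$ or $K_{2k}$ as a vertex-minor, and each of these has an edgeless vertex-minor on $k$ vertices.
Otherwise, $G$ has rank-width less than $w$.

We show by induction on $j$ that every graph $H$ of rank-width less than $w$ with at least $2wj$ vertices has an edgeless vertex-minor on $j$ vertices.
Let $j\ge1$, and take a decomposition witnessing the rank-width.
A smallest side $S$ of an edge with $\abs S\ge w$ satisfies $\rho_H(S)<\abs S\le2w$.
H{\o}yer, Mhalla, and Perdrix~\cite{HMP} showed that if $\rho_H(S)<\abs S$, then some sequence of local complementations produces a vertex $v$ of degree less than $\abs S$.
We delete the neighbors of $v$ and apply the inductive hypothesis to the remaining vertices other than $v$.
The vertex $v$ stays isolated throughout.
\end{proof}

\end{document}
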